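\documentclass[12pt, a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage{indentfirst}
\usepackage[colorlinks,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}^3}
\newcommand{\dS}{\dot{S}}
\newcommand{\dD}{\dot{\Delta}}
\newcommand{\tD}{\tilde{\dot{\Delta}}}
\title{A short proof of Tan's formula for the Dirichlet integral of
stationary Navier-Stokes flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\bf Abstract:} Tan expressed the Dirichlet integral of a stationary
Navier-Stokes flow in $\R$ as the limit of three sums of low-frequency
interactions. We observe that these sums telescope to a single integral. His
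formula then follows from one energy identity and one application of H\"older's
inequality, with no paraproduct expansion and no estimate of the pressure. The
same energy identity gives his Liouville type theorem directly. Both arguments
carry over to the fractional equations with $\frac56\leq s<1$.

\section{Introduction}
This note concerns smooth solutions $(u,P)$ of the stationary Navier-Stokes
equations
\begin{equation}\label{NS}
\left\{\begin{array}{ll}
-\Delta u+u\cdot\nabla u+\nabla P=0&\text{in }\R,\\
\nabla\cdot u=0&\text{in }\R,
\end{array}\right.
\end{equation}
whose velocity has a finite Dirichlet integral,
\begin{equation}\label{D}
D(u)=\int_{\R}|\nabla u|^2dx<\infty.
\end{equation}
The Liouville problem, which goes back to Leray \cite{Leray}, asks whether such
a velocity is zero when it tends to zero at infinity.

The answer is known to be positive under various extra hypotheses. Galdi
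\cite{Galdi} assumed $u\in L^{9/2}$, a condition later weakened by Chae and Wolf
\cite{CW} and by Kozono, Terasawa and Wakasugi \cite{KTW}. Chae \cite{Chae}
assumed $\Delta u\in L^{6/5}$, and Seregin \cite{Seregin} assumed
$u\in L^6\cap BMO^{-1}$. Tan \cite{Tan} studied the problem in frequency space.
His main theorem recovers $D(u)$ from the behavior of $\hat u$ near the origin,
and it leads to a Liouville type theorem with a hypothesis on low frequencies
only. The approach has been applied to related systems in
\cite{TanMHD,DingTan,LiuTan}. Other low-frequency criteria are due to Lerner
\cite{Lerner}.

Tan also treated the fractional system
\begin{equation}\label{FNS}
(-\Delta)^su+\nabla\cdot(u\otimes u)+\nabla P=0,\qquad\nabla\cdot u=0
\qquad\text{in }\R.
\end{equation}
By a weak solution we mean a field $u\in\dot H^s\subset L^{6/(3-2s)}$ that
satisfies \eqref{FNS} in the sense of distributions for some distribution $P$.

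Our purpose is to simplify the proof of Tan's main theorem. In the
Littlewood-Paley notation of Section 2, with $u^k=u-\dS_ku$, the theorem
concerns the quantity
\begin{align}\label{T}
T_k={}&\sum_{l=k-1}^{k+2}\sum_{l'=l-2}^{k-1}\int_{\R}
\dS_{l-2}\dS_ku\cdot\nabla\dD_{l'}u\cdot\dD_lu^kdx\\
&+\sum_{l=k-3}^{k}\int_{\R}\dD_l\dS_ku\cdot\nabla\dS_ku\cdot\tD_lu^kdx
+\sum_{l=k-1}^{[k/2]}\int_{\R}\dD_lu^k\cdot\nabla\dS_ku\cdot\tD_lu^kdx.\notag
\end{align}
The proof in \cite{Tan}, the only one we know, bounds $\nabla P$ by
Calder\'on-Zygmund theory and tests \eqref{NS} with $u^k$. Two Bony
decompositions then turn the nonlinear term into six infinite series. These are
examined one at a time, and the last is split again and its tail summed block by
block.

The observation of this note is that $T_k$ has the closed form
\begin{equation}\label{closed}
T_k=\int_{\R}\dS_nu\cdot\nabla\dS_ku\cdot u^kdx,\qquad n=[k/2]+1,\quad k\leq0.
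\end{equation}
Testing \eqref{NS} with $u^k$ produces the same integral with $u$ in place of
$\dS_nu$. The difference is at most
$\|u^n\|_{L^2}\|\nabla\dS_ku\|_{L^\infty}\|u^k\|_{L^2}$. These three factors are
$O(2^{-k/2})$, $o(2^{3k/2})$ and $O(2^{-k})$, so their product tends to zero as
$k\to-\infty$. No individual dyadic block has to be estimated.

The test function $u^k$, the cancellation it produces and the intermediate scale
$2^{k/2}$ are taken from \cite{Tan}. The tested nonlinear term is a variant of
the Littlewood-Paley energy flux of \cite{CCFS}. Telescoping a product of
truncations is a classical device of paradifferential calculus
\cite{Bony,Meyer}. That the high frequencies of $u$ lie in $L^2$ is also a key
point in \cite{Lerner}.

We prove the following statement, which contains \cite[Theorem 1.1]{Tan}.
\begin{theorem}\label{main}
For every smooth solution of \eqref{NS} satisfying \eqref{D},
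\begin{equation}\label{formula}
\int_{\R}|\nabla u|^2dx=-\lim_{k\to-\infty}T_k.
\end{equation}
More precisely,
$|D(u)+T_k|\leq\big(D(u)^{1/2}+CD(u)\big)\|\nabla\dS_ku\|_{L^2}$ for $k\leq0$.
\end{theorem}
\begin{remark}
As in the statement in \cite{Tan}, nothing is assumed at infinity. The proof
there uses $u\in L^6$; the proof below also allows a nonzero constant at
infinity.
\end{remark}
The accompanying uniqueness result is \cite[Corollary 1.1]{Tan}. Our proof of it
does not involve $T_k$.
\begin{corollary}[Liouville type theorem]\label{coro}
A smooth solution of \eqref{NS} satisfying \eqref{D} has $u\equiv0$ provided that
\begin{equation}\label{c1}
\liminf_{k\to-\infty}2^{-k}\|\dS_ku\|_{L^\infty}<\infty.
\end{equation}
Condition \eqref{c1} holds if, for some $j$, either
$\dS_ju\in\dot B^{-1}_{\infty,\infty}$ or $\hat u\in L^r(B_{2^j})$ with
$r\geq\frac32$.
\end{corollary}
Since \eqref{closed} does not depend on the equation, we also recover
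\cite[Theorem 1.2, Corollaries 1.2 and 1.3]{Tan}. The high-frequency formulas of
\cite{Tan} for $s<\frac56$ are not considered here.
\begin{theorem}\label{frac}
For $\frac56\leq s<1$, every weak solution of \eqref{FNS} satisfies
\[
\int_{\R}|(-\Delta)^{s/2}u|^2dx=-\lim_{k\to-\infty}T_k.
\]
\end{theorem}
\begin{corollary}[Liouville type theorem]\label{fcoro}
In Theorem \ref{frac}, $u\equiv0$ provided that
\begin{equation}\label{c2}
\liminf_{k\to-\infty}2^{(1-2s)k}\|\dS_ku\|_{L^\infty}<\infty.
\end{equation}
Condition \eqref{c2} holds if, for some $j$, either
$\dS_ju\in\dot B^{1-2s}_{\infty,\infty}$ or $\hat u\in L^r(B_{2^j})$ with
$r\geq\frac3{4-2s}$. It always holds when $s=\frac56$.
\end{corollary}

Section 2 fixes the notation and proves \eqref{closed}. Section 3 treats the
classical equations and then the fractional ones.

\section{Preliminaries}
{\bf Notation:} We write $B_r=\{|\xi|\leq r\}$, $\|\cdot\|_p$ for the norm of
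$L^p(\R)$, and $[\cdot]$ for the integer part. The spectrum of $f$ is the
support of $\hat f$. Empty sums are zero, and all pairings are bilinear.
Constants $C$ depend only on the exponents and on the cut-off $\psi$ below. We
put
\[
b(f,g,h)=\int_{\R}(f\cdot\nabla g)\cdot h\,dx.
\]
\begin{definition}
Fix a non-negative $\psi\in C_0^\infty(B_1)$ equal to $1$ on $B_{1/2}$. Let
$\dS_m$ be the Fourier multiplier with symbol $\psi(2^{-m}\xi)$, and set
\[
f^m=f-\dS_mf,\qquad\dD_m=\dS_{m+1}-\dS_m,\qquad
\tD_m=\sum_{|l-m|\leq2}\dD_l=\dS_{m+3}-\dS_{m-2}.
\]
The space $\dot B^{-a}_{\infty,\infty}$, $a>0$, consists of the tempered
distributions $f$ such that $\dS_mf\to0$ as $m\to-\infty$ and the norm
$\sup_l2^{-al}\|\dD_lf\|_\infty$ is finite.
\end{definition}
These are the operators of \cite{Tan}. The spectrum of $\dS_mf$ lies in
$B_{2^m}$, while those of $f^m$ and $\dD_mf$ lie in $\{|\xi|\geq2^{m-1}\}$. Also
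$\dS_j\dS_m=\dS_j$ for $j<m$.

We need one rule about spectra. If $f\in L^\infty$ and $g\in L^2$ have spectra
in $B_r$, and $h\in L^2$ has spectrum in $\{|\xi|\geq2r\}$, then
\begin{equation}\label{rule}
\int_{\R}fgh\,dx=0.
\end{equation}
This follows from Plancherel's theorem, since $fg$ has spectrum in $B_{2r}$.

If $\nabla u\in L^2$, Sobolev's inequality gives a constant vector $c$ with
$u-c\in L^6$ (see \cite[Section II.6]{Galdi}). In particular
$\dS_mu\in L^\infty$. Moreover,
\begin{equation}\label{bern}
\|u^m\|_2\leq C2^{-m}\|\nabla u\|_2,\qquad
\|\nabla\dS_mu\|_\infty\leq C2^{3m/2}\|\nabla\dS_mu\|_2,
\end{equation}
by Plancherel's theorem and by the Cauchy-Schwarz inequality on $B_{2^m}$,
respectively. Thus the next lemma applies to every field satisfying \eqref{D}.

\begin{lemma}\label{tele}
Suppose that $\dS_mu\in L^\infty$, $\nabla\dS_mu\in L^2\cap L^\infty$ and
$u^m\in L^2$ for all $m$. Then \eqref{closed} holds.
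\end{lemma}
{\bf Proof.} Write $v=\dS_ku$ and $w=u^k$, so that $\dS_mw=0$ for $m<k$ and
$\dD_mv=0$ for $m>k$. Note that $n>k$. Consider
\[
H_m=b(\dS_mu,v,\dS_{m+2}w).
\]
We have $H_{k-3}=0$, and $H_n=b(\dS_nu,v,w)$ by \eqref{rule} with $r=2^n$.
Summing the increments $H_{m+1}-H_m$ gives
\begin{equation}\label{sum}
b(\dS_nu,v,w)=\sum_{m=k-3}^{n-1}b(\dS_mu,v,\dD_{m+2}w)
+\sum_{m=k-3}^{n-1}b(\dD_mu,v,\dS_{m+3}w).
\end{equation}

In the first sum, insert $v=\dS_{\min(m,k)}u+\sum_{l'=m}^{k-1}\dD_{l'}u$. The
first piece contributes nothing, by \eqref{rule} with $r=2^m$. The rest is
present only for $m<k$, and then $\dS_mu=\dS_mv$. With $l=m+2$ we obtain the
double sum in \eqref{T}, whose inner sum is empty for $l=k+2$.

In the second sum, insert $\dS_{m+3}w=\dS_{m-2}w+\tD_mw$. The first piece is zero
if $m-2<k$, and otherwise contributes nothing, by \eqref{rule} with $r=2^{m-2}$.
What remains is $b(\dD_mv,v,\tD_mw)+b(\dD_mw,v,\tD_mw)$. These two terms vanish
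for $m>k$ and for $m<k-1$ respectively, so they give the last two sums in
\eqref{T}. \hfill$\Box$

\section{Proofs of results}
Throughout this section, $k\leq0$, $n=[k/2]+1$, $v=\dS_ku$ and $w=u^k$.

\subsection{Classical stationary Navier-Stokes equations}
{\bf Proof of Theorem \ref{main}.} For $\nabla g\in L^2$ and
$h\in H^1\subset L^3$ we have
\[
|b(u,g,h)|\leq\|\nabla g\|_2\big(|c|\,\|h\|_2+\|u-c\|_6\|h\|_3\big).
\]
Hence $F=-\Delta u+u\cdot\nabla u$ belongs to $H^{-1}$, and the identity
$b(u,h,h)=0$, which comes from $\nabla\cdot u=0$, extends from $C_0^\infty$ to
$H^1$. By \eqref{bern}, $w\in H^1$. Since $F=-\nabla P$ is curl free and $w$ is
divergence free, $\hat F(\xi)$ is parallel to $\xi$ and $\xi\cdot\hat w(-\xi)=0$
for almost every $\xi$. Therefore $\langle F,w\rangle=0$. As $b(u,w,w)=0$, this
is the energy identity
\begin{equation}\label{energy}
D(u)-\int_{\R}\nabla u:\nabla v\,dx=-b(u,v,w).
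\end{equation}
By Lemma \ref{tele}, $b(u,v,w)=T_k+b(u^n,v,w)$. By \eqref{bern} and $n\geq k/2$,
\[
|b(u^n,v,w)|\leq\|u^n\|_2\|\nabla v\|_\infty\|w\|_2
\leq C2^{-n+\frac{3k}2-k}D(u)\|\nabla v\|_2\leq CD(u)\|\nabla v\|_2.
\]
Thus $|D(u)+T_k|\leq\big(D(u)^{1/2}+CD(u)\big)\|\nabla v\|_2$. Finally,
$\|\nabla v\|_2\leq C\|\widehat{\nabla u}\|_{L^2(B_{2^k})}\to0$ as
$k\to-\infty$. \hfill$\Box$

\medskip
{\bf Proof of Corollary \ref{coro}.} The symbols
$2^k|\xi|^{-1}(1-\psi(2^{-k}\xi))$ are uniformly bounded and tend to zero
pointwise as $k\to-\infty$. By dominated convergence,
$\varepsilon_k=\|\nabla v\|_2+2^k\|w\|_2\to0$. Differentiating the kernel in
$v=\dS_{k+1}v$ gives Bernstein's inequality
$\|\nabla v\|_\infty\leq C2^k\|v\|_\infty$. Writing $u=v+w$, we
get\footnote{Direct bounds of this kind are also used for the time-dependent
equations; compare the lines after (3.6) in \cite{Ri}. We use no result of that
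preprint.}
\begin{equation}\label{flux}
|b(u,v,w)|\leq C\|v\|_\infty\|w\|_2\big(\|\nabla v\|_2+2^k\|w\|_2\big).
\end{equation}
The right side is at most $C2^{-k}\|v\|_\infty\varepsilon_k^2$, which by
\eqref{c1} tends to zero along a sequence $k\to-\infty$. So \eqref{energy} gives
$D(u)=0$. Then $u=\dS_ku=c$ for all $k$, and \eqref{c1} forces $c=0$.

For the last assertion, let $k<\min(j,0)$. Under the Besov hypothesis,
$v=\dS_k\dS_ju=\sum_{l<k}\dD_l\dS_ju$. Under the other hypothesis,
$\|v\|_\infty\leq C\|\hat u\|_{L^1(B_{2^k})}$. Thus, respectively,
\begin{equation}\label{suff}
\|v\|_\infty\leq C2^{ak}\|\dS_ju\|_{\dot B^{-a}_{\infty,\infty}},\qquad
\|v\|_\infty\leq C2^{3(1-\frac1r)k}\|\hat u\|_{L^r(B_{2^j})}.
\end{equation}
With $a=1$ and $r\geq\frac32$, either bound implies \eqref{c1}. \hfill$\Box$

\subsection{Stationary fractional Navier-Stokes equations}
{\bf Proof of Theorem \ref{frac}.} Plancherel's theorem and the Cauchy-Schwarz
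inequality now give
\begin{equation}\label{fbern}
\begin{aligned}
\|u^m\|_2&\leq C2^{-sm}\|u\|_{\dot H^s},&
\|\nabla\dS_mu\|_2&\leq C2^{(1-s)m}\|\dS_mu\|_{\dot H^s},\\
\|\dS_mu\|_\infty&\leq C2^{(\frac32-s)m}\|u\|_{\dot H^s},\quad&
\|\nabla\dS_mu\|_\infty&\leq C2^{(\frac52-s)m}\|\dS_mu\|_{\dot H^s}.
\end{aligned}
\end{equation}
In particular Lemma \ref{tele} applies.

To test the equation we use the classical product estimate
$\|fg\|_{\dot H^\sigma}\leq C\|f\|_{\dot H^s}\|g\|_{\dot H^s}$, where
$\sigma=2s-\frac32\in(0,1)$. We recall its proof. Replacing $\hat f,\hat g$ by
their moduli, we may assume that they are non-negative. With
$\Lambda=(-\Delta)^{1/2}$, the inequality
$|\xi|^\sigma\leq|\eta|^\sigma+|\xi-\eta|^\sigma$ then gives
$\|fg\|_{\dot H^\sigma}\leq\|g\Lambda^\sigma f\|_2+\|f\Lambda^\sigma g\|_2$.
One concludes by H\"older's inequality and the Sobolev embeddings
$\dot H^s\subset L^{6/(3-2s)}$ and $\dot H^{s-\sigma}\subset L^{3/s}$.

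Since $s\geq\frac56$, we have $-s\leq\sigma-1\leq0$. So the map
$g\mapsto\sum_i\partial_i(u_ig)$ is bounded from $\dot H^s$ to
$\dot H^{\sigma-1}\subset H^{-s}$. As before,
$\langle\sum_i\partial_i(u_ih),h\rangle=0$ for $h\in H^s$ by density. The curl
free field $(-\Delta)^su+\nabla\cdot(u\otimes u)\in H^{-s}$ annihilates the
divergence free field $w\in H^s$. Hence
\begin{equation}\label{fenergy}
\|u\|_{\dot H^s}^2-\int_{\R}\Lambda^su\cdot\Lambda^sv\,dx
=-b(u,v,w)=-T_k-b(u^n,v,w).
\end{equation}
By \eqref{fbern} and $n\geq k/2$,
\[
|b(u^n,v,w)|\leq\|u^n\|_2\|\nabla v\|_\infty\|w\|_2
\leq C2^{\frac52(1-s)k}\|u\|_{\dot H^s}^2\|v\|_{\dot H^s}.
\]
The theorem follows because $\|v\|_{\dot H^s}\to0$ as $k\to-\infty$.
\hfill$\Box$

\medskip
{\bf Proof of Corollary \ref{fcoro}.} Dominated convergence gives
$\delta_k=\|v\|_{\dot H^s}+2^{sk}\|w\|_2\to0$. Inequality \eqref{flux} does not
use the equation, and together with \eqref{fbern} it yields
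\[
|b(u,v,w)|\leq C2^{(1-2s)k}\|v\|_\infty\delta_k^2.
\]
So \eqref{c2} and \eqref{fenergy} imply $\|u\|_{\dot H^s}=0$, that is,
$u\equiv0$. The two sufficient conditions follow from \eqref{suff} with
$a=2s-1$, since $r\geq\frac3{4-2s}$ means $3(1-\frac1r)\geq2s-1$. When
$s=\frac56$ we have $\frac32-s=2s-1$, and \eqref{c2} is contained in
\eqref{fbern}. \hfill$\Box$

\end{document}
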